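\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\GU}{G\mathcal{U}}
\newcommand{\KG}{\mathbb{K}_G}
\newcommand{\Op}{\mathbb{O}_+}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\sma}{\wedge}
\newcommand{\id}{\mathrm{id}}
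\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\SpG}{\mathbf{Sp}_G}
\DeclareMathOperator{\ob}{Ob}
\DeclareMathOperator{\mor}{Mor}

\title[Labelled points and multiplicative equivariant $K$-theory]
{Labelled points, multiplicative equivariant $K$-theory, and the
Barratt--Priddy--Quillen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillou, May, Merling, and Osorno proved that the $K$-theory of algebras over
a chaotic $E_\infty$ $G$-operad is a multifunctor to orthogonal $G$-spectra,
and that the equivariant Barratt--Priddy--Quillen equivalence is monoidal.
We give a short proof of both theorems. The $V$th space of our $K$-theory
spectrum is the classifying space of a category of labelled points in $S^V$,
with the part at infinity collapsed. A multilinear functor acts by multiplying
the points and their labels. Nothing is strictified, and no comparison of
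infinite loop space machines is needed. The only delooping result we quote is
the additive theorem of Segal and Shimakawa, and the Barratt--Priddy--Quillen
theorem does not use it. We also remove the point-set hypotheses on the input
in the original statements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic $K$-theory turns a category with a coherent addition into a
spectrum. A multiplication that distributes over the addition ought to give a
ring structure on that spectrum. The difficulty is that distributivity holds
only up to isomorphism, whereas the product of a ring spectrum must satisfy
strict identities.

Without group actions, the additive theory goes back to Segal \cite{Seg} and
May \cite{MayGeo}. Multiplicative theories were developed by May (see
\cite{MayRing}) and by Elmendorf and Mandell \cite{EM1}, who showed that
$K$-theory is a multifunctor. For a finite group $G$, additive machines with
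values in genuine $G$-spectra were built by Shimakawa \cite{Shim} and by
Guillou and May \cite{GMPerm}, and they were compared in \cite{MMO}. The paper
\cite{GMPerm} also proves the equivariant Barratt--Priddy--Quillen theorem,
which identifies the $K$-theory of a free algebra with a suspension spectrum.

The multiplicative refinements are the two main theorems of Guillou, May,
Merling, and Osorno \cite{GMMO}. They are needed for the description of
$G$-spectra as spectral presheaves in \cite{GM}. Our purpose is to give them a
simple proof. Write $\GU$ for the category of $G$-spaces, $\SpG$ for that of
orthogonal $G$-spectra, and $\Mult(\oO)$ for the multicategory of algebras and
multilinear pseudomorphisms over an operad $\oO$. Definitions are recalled in
Section~\ref{sec:prelim}.

\begin{introthm}\label{thmA}
For every chaotic $E_\infty$ $G$-operad $\oO$ of categories internal to $\GU$,
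there is a multifunctor
\[ \KG\colon \Mult(\oO)\longrightarrow \Mult(\SpG) \]
with the following properties. For each $\oO$-algebra $\aA$, the spectrum
$\KG\aA$ is a connective positive $\Omega$-$G$-spectrum. There is a natural
$G$-homotopy equivalence $B\aA\to(\KG\aA)(0)$, and its composite with the map
to $\Omega^V(\KG\aA)(V)$ is a group completion whenever $V^G\neq0$.
\end{introthm}

\begin{introcor}
Monoids in $\Mult(\oO)$ and their modules are carried by $\KG$ to ring
$G$-spectra and their modules.
\end{introcor}

As in \cite{GMMO}, multifunctors are not required to be symmetric. Let $\Op X$
denote the free $\oO$-algebra on a $G$-space $X$.

\begin{introthm}\label{thmB}
Suppose in addition that $\oO$ is topologically discrete. Then $\KG\Op$ is a
lax monoidal functor $\GU\to\SpG$, and it receives a monoidal natural
transformation
\[ \alpha\colon \Sigma^\infty_{G+}\longrightarrow \KG\Op \]
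that is a stable equivalence at every $G$-space $X$.
\end{introthm}

These statements are slightly stronger than the originals. In \cite{GMMO}, the
homotopical part of Theorem~\ref{thmA} assumes that certain basepoints are
nondegenerate, and Theorem~\ref{thmB} assumes that $X$ is $G$-locally
equiconnected. Our $\KG$ is a different point-set model of the functor
constructed there; we compare the two in Section~\ref{sec:compare}.

The proof in \cite{GMMO} passes through multicategories of algebras over two
pseudo-commutative categories of operators, pulls back along a
pseudofunctorial section, strictifies, and then applies the multiplicative
Segal machine of \cite{GMMO19}. Theorem~\ref{thmB} is deduced there from the
operadic theorem of \cite{GMPerm} and the comparison theorem of \cite{MMO}. We
use none of these steps. The Segal machine is a homotopy colimit, and such a
colimit can be modelled by a Grothendieck construction without first making
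the diagram strict. The resulting category consists of finite families of
points $y_i$ with labels $a_i\in\aA$, and a bilinear functor $F$ acts on it by
\[ (y_i,a_i)_{i\in I}\cdot(z_j,b_j)_{j\in J}
   =\bigl(y_i\sma z_j,\,F(a_i,b_j)\bigr)_{(i,j)\in I\times J}. \]
No sums appear in this formula, so it is strictly associative. The
distributivity isomorphisms enter only on morphisms, where they can be handled
one variable at a time. The map $\alpha$ is the inclusion of families with a
single point, which visibly preserves products.

\begin{rem}
The ingredients have a long history. The bar construction form of Segal's
machine is due to Woolfson \cite{Woo}, and the collapse at infinity is borrowed
from Shimakawa's equivariant version \cite{Shim}. Grothendieck constructions
model homotopy colimits by Thomason \cite{Tho}, and ours is a category of
operators in the spirit of \cite{MT}. Their multiplicative behavior has been
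studied for inverse $K$-theory by Elmendorf \cite{Elm} and Yau \cite{YauGro}.
The idea of forgetting from a monoidal category to its underlying
multicategory is that of Elmendorf and Mandell \cite{EM2}. The last step of
our proof of Theorem~\ref{thmB} is a filtration by cardinality. This method
goes back to Barratt and Eccles \cite{BE} and Rognes \cite{Rog}, and was used
equivariantly by Hausmann and Ostermayr \cite{HO}; see also the global
Barratt--Priddy--Quillen theorems of Schwede \cite{Sch} and Lenz \cite{Lenz}.
\end{rem}

\begin{rem}
Yau \cite{Yau} has given another construction of an equivariant $K$-theory
multifunctor, in a monograph that extends the method of \cite{EM1}. His
multifunctor is symmetric and enriched, and it accepts pseudoalgebras. We do
not recover these further properties. A streamlined theory based on
pseudofunctors is announced in \cite{LMRZZ}, where its details are left to
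future work.
\end{rem}

\subsection{A road map}
The machine is given by the following three steps, in which $Y$ is a based
$G$-space:
\[ \aA\ \longmapsto\ \cC_\aA(Y)\ \longmapsto\
   E_\aA(Y)=B\cC_\aA(Y)/B\cC_\aA(*)\ \longmapsto\ \KG\aA=\{E_\aA(S^V)\}. \]
Section~\ref{sec:prelim} puts the coherence axioms in a convenient form.
Section~\ref{sec:multi} defines $\cC_\aA(Y)$ and shows that $\KG$ is a
multifunctor. In Section~\ref{sec:spectra} we compute $E_\aA$ on finite
$G$-sets, which completes the proof of Theorem~\ref{thmA}.
Section~\ref{sec:BPQ} proves Theorem~\ref{thmB}.

\section{Preliminaries on chaotic operads and multicategories}\label{sec:prelim}

We fix notation and recall the definition of $\Mult(\oO)$. We then translate
its axioms into statements about arrows with several inputs.

\subsection{Chaotic operads}
The group $G$ is finite, and spaces are compactly generated and weak
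Hausdorff. A \emph{$G$-category} is a category internal to $\GU$. All functors
and natural transformations are continuous, and we add the prefix $G$ when
they are equivariant. The classifying space functor $B$ preserves finite
products and takes $G$-natural transformations to $G$-homotopies.

Let $\sS$ be the set of finite $G$-sets with underlying set
$\ul n=\{1,\dots,n\}$ for some $n\geq0$. We order products lexicographically.
This makes the cartesian product on $\sS$ strictly associative, with strict
unit $\ul1$.

Throughout, $\oO$ is an operad of $G$-categories with $\oO(0)=*$ and unit
$\one\in\oO(1)$. It is \emph{chaotic}: source and target identify
$\mor\oO(n)$ with $\ob\oO(n)\times\ob\oO(n)$. It is also \emph{$E_\infty$}:
for $\Lambda\leq G\times\Sigma_n$, the space $B\oO(n)^\Lambda$ is contractible
if $\Lambda\cap\Sigma_n=e$ and is empty otherwise.

We index $\oO$ on all finite sets in the usual way, and $p\in\oO(I)$ means
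that $p$ is an object. Operadic composition is written $q\circ(p_j)$. For
$I'\subset I$, the restriction $p|I'$ is obtained by inserting the nullary
operation in the places outside $I'$. If $I\in\sS$, then $G$ acts on $\oO(I)$
through its actions on both $\oO$ and $I$. The $E_\infty$ condition allows us
to choose
\[ o_I\in\oO(I)^G\quad\text{for each } I\in\sS,
   \qquad\text{with } o_{\ul1}=\one. \]

Let $\aA$ be an $\oO$-algebra in $G$-categories. We write $p(a_i)$ for the
value of $p\in\oO(I)$ on a family $(a_i)_{i\in I}$ of objects or morphisms,
and $0$ for the value of the nullary operation. Thus $p(a_i)=(p|I')(a_i)$ if
$a_i=0$ outside $I'$. The unique morphism $p\to q$ in $\oO(I)$ induces a
\emph{canonical isomorphism}
\[ c\colon p(a_i)\longrightarrow q(a_i), \]
natural in the $a_i$. Since $\oO$ is chaotic, a composite of canonical
isomorphisms is canonical, and so is the result of applying an operation to a
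family of them. In particular, two expressions in the same variables, each
variable occurring once and with any number of zeros inserted, are related by
exactly one canonical isomorphism.

\subsection{The multicategory $\Mult(\oO)$}
The following is the definition of \cite[Sections 3.3 and 11.2]{GMMO}, written
with elements. For a chaotic operad, the pseudo-commutativity isomorphism used
there is the canonical one. We usually omit inactive variables from the
notation.

\begin{defn}\label{def:mult}
A $k$-ary morphism $(\aA_1,\dots,\aA_k)\to\aB$ of $\oO$-algebras is a
$G$-functor $F\colon\aA_1\times\dots\times\aA_k\to\aB$, which is zero whenever
one argument is zero, together with $G$-natural isomorphisms
\[ \delta_r^p\colon p\bigl(F(\dots,a_i,\dots)\bigr)
   \longrightarrow F(\dots,p(a_i),\dots),\qquad 1\leq r\leq k. \]
Here $p\in\oO(I)$, the $a_i\in\aA_r$ occupy the $r$th place, and naturality
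refers to $p$, the $a_i$, and the remaining variables. The axioms are these.
\begin{enumerate}
\item[(i)] $\delta_r$ is compatible with bijections of indexing sets.
\item[(ii)] $\delta_r^p$ is the identity if $I=\emptyset$ or $p=\one$.
\item[(iii)] $\delta_r^{q\circ(p_j)}=\delta_r^q\circ q(\delta_r^{p_j})$.
\item[(iv)] For $r\neq s$, we have
$\delta_r^p\circ p(\delta_s^q)=\delta_s^q\circ q(\delta_r^p)\circ c$ as maps
\[ p\bigl(q(F(a_i,b_j))_j\bigr)_i\longrightarrow F\bigl(p(a_i),q(b_j)\bigr). \]
\end{enumerate}
The composite $F\circ(F_1,\dots,F_k)$ is the composite functor, with
distributivity isomorphism $F(\delta_s^{F_r})\circ\delta_r^F$ in the $s$th
variable of $F_r$. A nullary morphism is a $G$-fixed object of $\aB$, and the
unary morphisms are the $\oO$-pseudomorphisms.
\end{defn}

\subsection{Arrows with several inputs}

\begin{defn}
Let $I$ be a finite set. An \emph{arrow} $u\colon(a_i)_{i\in I}\to b$ in $\aA$
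is an equivalence class $[p,f]$ of pairs with $p\in\oO(I)$ and
$f\colon p(a_i)\to b$, under the relation $[p,f\circ c]=[q,f]$. Arrows compose
by the rule
\[ [q,h]\circ\bigl([p_j,f_j]\bigr)_j=\bigl[q\circ(p_j),\ h\circ q(f_j)\bigr]. \]
\end{defn}

The properties of canonical isomorphisms show that composition is well
defined. It is associative, with identities $[\one,\id]$, because $\aA$ is an
$\oO$-algebra. Once $p$ is fixed, each arrow has a unique representative
$(p,f)$. We use this to topologize the set of all $I$-indexed arrows as a
subspace of $(\ob\aA)^I\times\mor\aA$. The topology does not depend on $p$,
since $c$ is continuous. Hence composition, reindexing, and the action
$g[p,f]=[gp,gf]$ are continuous.

Let $F$ be a $k$-ary morphism. Given an arrow $u=[p,f]$ in $\aA_r$ and objects
in the other variables, define
\[ F(u)=[p,\ F(f)\circ\delta_r^p]. \]
This is independent of the representative by the naturality of $\delta_r$ in
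$p$. It is continuous and equivariant, and it commutes with reindexing by (i).

\begin{lem}\label{lem:arrows}
This action on arrows has the following properties.
\begin{enumerate}
\item[(a)] In each variable, $F$ preserves identities and composition.
\item[(b)] For arrows $u\colon(a_i)\to a$ and $v\colon(b_j)\to b$ in two
different variables,
\[ F(u,b)\circ\bigl(F(a_i,v)\bigr)_i=F(a,v)\circ\bigl(F(u,b_j)\bigr)_j. \]
\item[(c)] For an arrow $u$ in a variable of $F_r$, we have
$\bigl(F\circ(F_1,\dots,F_k)\bigr)(u)=F(F_r(u))$.
\end{enumerate}
\end{lem}

\begin{proof}
Identities are preserved by (ii). By (iii) and the naturality of $\delta_r$,
\[ F\bigl(h\circ q(f_j)\bigr)\circ\delta_r^{q\circ(p_j)}
   =F(h)\circ\delta_r^q\circ q\bigl(F(f_j)\circ\delta_r^{p_j}\bigr), \]
which proves (a). For (b), let $u=[p,f]$ and $v=[q,h]$ lie in the variables
$r$ and $s$. By naturality, the two sides are
\[ \bigl[p\circ(q)_i,\ F(f,h)\circ\delta_r^p\circ p(\delta_s^q)\bigr]
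   \quad\text{and}\quad
   \bigl[q\circ(p)_j,\ F(f,h)\circ\delta_s^q\circ q(\delta_r^p)\bigr], \]
and these agree by (iv). Both sides of (c) are
$[p,\ F(F_r(f))\circ F(\delta_s^{F_r})\circ\delta_r^F]$.
\end{proof}

\section{The categories $\cC_\aA(Y)$ and the multifunctor $\KG$}\label{sec:multi}

This section contains the construction of $\KG$ and all of its multiplicative
structure. It involves no homotopy theory.

\subsection{Definition of the functor $\KG$}

\begin{defn}
Let $\aA$ be an $\oO$-algebra and $Y$ a based $G$-space. An object of
$\cC_\aA(Y)$ is a triple $(I,y,a)$ with $I\in\sS$, $y\in Y^I$, and
$a\in(\ob\aA)^I$. A morphism
\[ (\phi,u)\colon(I,y,a)\longrightarrow(J,z,b) \]
consists of
\begin{itemize}
\item a based function $\phi\colon I_+\to J_+$, not necessarily equivariant,
such that $y_i=z_{\phi(i)}$ for all $i\in I$, where $z_*=*$; and
\item an arrow $u_j\colon(a_i)_{i\in\phi^{-1}(j)}\to b_j$ for each $j\in J$.
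\end{itemize}
The composite $(\psi,v)\circ(\phi,u)$ has function $\psi\phi$ and arrows
$v_l\circ(u_j)_{\psi(j)=l}$.

The objects with a given $I$ have the product topology. So do the morphisms
with a given $\phi$, with coordinates $z$, $(u_j)$, and $(a_i)_{\phi(i)=*}$.
We take the disjoint unions over $I$ and over $\phi$. An element $g\in G$
fixes $I$ and conjugates $\phi$. It puts $(gy_i,ga_i)$ in position $gi$ and
$gu_j$ in position $gj$.
\end{defn}

Thus a morphism can merge points that occupy the same place, create new
points, and discard points that lie at the basepoint. The category
$\cC_\aA(Y)$ is a continuous functor of $Y$, for all based maps, equivariant
or not. Put
\[ E_\aA(Y)=B\cC_\aA(Y)/B\cC_\aA(*). \]
This is again a continuous functor, and $E_\aA(*)=*$. For any such functor
$E$, the maps $Y\to Y\sma Z$ determined by the points of $Z$ give assembly
maps $E(Y)\sma Z\to E(Y\sma Z)$. These make $V\mapsto E(S^V)$ an orthogonal
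$G$-spectrum \cite{MM}, which we denote by $E(\bS)$. We define
\[ \KG\aA=E_\aA(\bS). \]

\subsection{The proof that $\KG$ is a multifunctor}

\begin{prop}\label{prop:product}
A $k$-ary morphism $F\colon(\aA_1,\dots,\aA_k)\to\aB$ induces $G$-functors
\[ F_*\colon\cC_{\aA_1}(Y_1)\times\dots\times\cC_{\aA_k}(Y_k)
   \longrightarrow\cC_\aB(Y_1\sma\dots\sma Y_k) \]
that are natural for all based maps of the $Y_r$. Moreover, $\id_*=\id$ and
\[ \bigl(F\circ(F_1,\dots,F_k)\bigr)_*=F_*\circ(F_{1*}\times\dots\times F_{k*}). \]
\end{prop}

\begin{proof}
Send the objects $(I_r,y^r,a^r)$ to the object with indexing set
$I_1\times\dots\times I_k$ whose entry at $(i_1,\dots,i_k)$ is
\[ \bigl(y^1_{i_1}\sma\dots\sma y^k_{i_k},\ F(a^1_{i_1},\dots,a^k_{i_k})\bigr). \]
For $k=0$, when $F$ is a fixed object $b$, this is the object $(\ul1,1,b)$ of
$\cC_\aB(S^0)$.

Send a morphism $(\phi,u)$ in the $r$th variable, with identities in the
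others, to the morphism with function $\id\sma\phi\sma\id$ whose arrow at
$(i_1,\dots,j,\dots,i_k)$ is $F(a^1_{i_1},\dots,u_j,\dots,a^k_{i_k})$. The
condition on points holds because a smash product with one coordinate at the
basepoint is the basepoint. By Lemma~\ref{lem:arrows}(a), this is a functor in
each variable separately.

Morphisms $(\phi,u)$ and $(\psi,v)$ in different variables have commuting
images. Indeed, both composites have underlying function $\phi\sma\psi$ in
those variables, and their arrows are the two sides of
Lemma~\ref{lem:arrows}(b). Separate functors that commute in pairs assemble to
a unique functor on the product. It is continuous, equivariant, and natural in
the $Y_r$, because this is so in each variable.

The formula $\id_*=\id$ is clear. The formula for composites holds on objects
because the product on $\sS$ is strictly associative and unital. On morphisms
it can be checked one variable at a time, and it is then
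Lemma~\ref{lem:arrows}(c).
\end{proof}

\begin{thm}\label{thm:multi}
The assignment $\aA\mapsto\KG\aA$ extends to a multifunctor from $\Mult(\oO)$
to $\Mult(\SpG)$.
\end{thm}

\begin{proof}
If one of the $Y_r$ is a point, then $F_*$ takes values in $\cC_\aB(*)$. By
naturality, $BF_*$ therefore descends to based $G$-maps
\[ E_{\aA_1}(Y_1)\sma\dots\sma E_{\aA_k}(Y_k)\longrightarrow
   E_\aB(Y_1\sma\dots\sma Y_k). \]
Take $Y_r=S^{V_r}$. Since these maps are natural for all based maps, they
commute in every variable with linear isometries and with assembly maps. By
the universal property of the smash product, they define a map
\[ \KG(F)\colon\KG\aA_1\sma\dots\sma\KG\aA_k\longrightarrow\KG\aB. \]
For $k=0$, this is the map $\bS\to\KG\aB$ determined by the vertex
$(\ul1,1,b)$. Identities and composition are preserved by
Proposition~\ref{prop:product}.
\end{proof}

\begin{rem}
An $\oO$-transformation $\lambda\colon F\Rightarrow F'$ of pseudomorphisms is
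a $G$-natural transformation such that
$\lambda\circ\delta^p=\delta'^{\,p}\circ p(\lambda)$. The morphisms
$(\id,[\one,\lambda_{a_i}])$ then form a $G$-natural transformation
$F_*\Rightarrow F'_*$ that is natural in $Y$. Hence $\KG$ takes
$\oO$-transformations to homotopies, as is required in \cite{GM}.
\end{rem}

\section{From $\sF$-$G$-spaces to $\Omega$-$G$-spectra}\label{sec:spectra}

We recall the additive delooping theorem and verify its hypotheses for
$E_\aA$. One point-set lemma is postponed to Section~\ref{sec:cof}.

\subsection{The theorem of Segal and Shimakawa}
Let $\sF$ be the category of the based sets $\ul n_+$. Let $\sF_G$ be the
category of the based $G$-sets $S_+$, for $S\in\sS$, and all based functions.
An \emph{$\sF$-$G$-space} is a functor $E$ from $\sF$ to based $G$-spaces with
$E(*)=*$. We extend it to based $G$-spaces $Y$ by prolongation,
\[ E(Y)=\int^{\ul n_+\in\sF}Y^n\times E(\ul n_+), \]
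with the diagonal action. By the Yoneda lemma, a functor $Y\mapsto W\times Y^n$
is the prolongation of its restriction to $\sF$. The same is therefore true of
any functor built from these by colimits.

This applies to $E_\aA$. In a chain of morphisms of $\cC_\aA(Y)$, the points of
the last object determine all the others. So each level of the nerve has the
form $\coprod_I W_I\times Y^I$, with $W_I$ independent of $Y$.

We call $E$ \emph{special} if, for every $S\in\sS$, the Segal map
$E(S_+)\to E(\ul1_+)^S$ induced by the projections is a weak $G$-equivalence.
We call $E$ \emph{proper} if it takes injective maps of finite based $G$-sets
to $G$-cofibrations. The next lemma is a case of the invariance theorem of
\cite[Section 2]{GMMO19}, whose idea is credited there to Schwede.

\begin{lem}\label{lem:inv}
Let $E\to E'$ be a map of proper $\sF$-$G$-spaces that is a weak
$G$-equivalence on every $S_+$. Then $E(\bS)\to E'(\bS)$ is a level
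equivalence.
\end{lem}

\begin{proof}
By equivariant triangulation \cite{Ill}, $S^V\cong|Y_\bullet|$ for a based
simplicial $G$-set $Y_\bullet$ that is finite in each degree. Realization
commutes with finite products and with colimits, so
$E(S^V)\cong|E(Y_\bullet)|$, and likewise for $E'$. By properness, the
degeneracy maps of $E(Y_\bullet)$ and $E'(Y_\bullet)$ are $G$-cofibrations.
Realization preserves degreewise weak $G$-equivalences between such simplicial
$G$-spaces \cite[Appendix A]{Seg}, \cite[Section 1.2]{MMO}.
\end{proof}

The bar construction $(\bB E)(Y)$ is the realization of the simplicial based
$G$-space with $q$-simplices
\[ \bigvee_{I_0,\dots,I_q\in\sS}Y^{I_q}\sma\sF_G(I_{q-1\,+},I_{q\,+})
   \sma\dots\sma\sF_G(I_{0\,+},I_{1\,+})\sma E(I_{0\,+}). \]
It is the prolongation of its restriction to $\sF$. The augmentation
$\varepsilon\colon\bB E\to E$ is a $G$-homotopy equivalence on each $S_+$, by
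the extra degeneracy, and the inclusion $\nu\colon E(\ul1_+)\to(\bB E)(S^0)$
into the $0$-simplices satisfies $\varepsilon\nu=\id$.

If each $E(I_+)$ is nondegenerately based, then $\bB E$ is proper. Indeed, for
$S\subset S'$, the space $(\bB E)(S'_+)$ is built from $(\bB E)(S_+)$ by
successively attaching $W_q\sma\Delta^q_+$ along $W_q\sma\partial\Delta^q_+$.
Here $W_q$ is a wedge of copies of spaces $E(I_+)$, indexed by the new
nondegenerate chains, so it is nondegenerately based.

Recall that a spectrum $T$ is a \emph{positive $\Omega$-$G$-spectrum} if
$T(V)\to\Omega^WT(V\oplus W)$ is a weak $G$-equivalence whenever $V^G\neq0$. A
map of Hopf $G$-spaces is a \emph{group completion} if, on each fixed point
space, it induces the algebraic group completion on $\pi_0$ and localization
at $\pi_0$ on homology with field coefficients. We quote the following theorem
of Segal and Shimakawa \cite{Shim}, in the form proved in
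\cite[Section 3]{MMO}.

\begin{thm}\label{thm:SS}
Let $E$ be special, with each $E(S_+)$ nondegenerately based. Then
$(\bB E)(\bS)$ is a connective positive $\Omega$-$G$-spectrum, and the
composite
\[ E(\ul1_+)\xrightarrow{\ \nu\ }(\bB E)(S^0)\longrightarrow
   \Omega^V(\bB E)(S^V) \]
is a group completion when $V^G\neq0$.
\end{thm}

Applying Lemma~\ref{lem:inv} to $\varepsilon$ removes the bar construction.

\begin{cor}\label{cor:SS}
If $E$ is proper and special, then $E(\bS)$ is a connective positive
$\Omega$-$G$-spectrum and $E(S^0)\to\Omega^VE(S^V)$ is a group completion when
$V^G\neq0$. \qed
\end{cor}

\subsection{The values of $E_\aA$ on finite $G$-sets}
We analyze $\cC_\aA(S_+)$ by adding up labels. Call a functor between
$\oO$-algebras \emph{strict} if it commutes with the action of $\oO$; it need
not commute with that of $G$. The constant functor at $0$ is strict.

\begin{lem}\label{lem:sum}
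Let $S\in\sS$, and let $e_s\colon\aA\to\aB$, for $s\in S$, be strict functors
with $ge_s=e_{gs}g$. Put $e_*=0$. Then
\[ \Sigma_e(I,y,a)=o_I(e_{y_i}a_i) \]
extends to a $G$-functor $\Sigma_e\colon\cC_\aA(S_+)\to\aB$ that is constant
at $0$ on $\cC_\aA(*)$.

Let $e'$ be a second such family, indexed on $S'$ and with values in $\aB'$.
If $\theta\colon S_+\to S'_+$ is a based function and $R\colon\aB\to\aB'$ is a
strict functor with $Re_s=e'_{\theta(s)}$, then
$R\circ\Sigma_e=\Sigma_{e'}\circ\cC_\aA(\theta)$.
\end{lem}

\begin{proof}
Send a morphism $(\phi,[p_j,f_j])\colon(I,y,a)\to(J,z,b)$ to
\[ o_I(e_{y_i}a_i)\xrightarrow{\ c\ }
   o_J\bigl(e_{z_j}\,p_j(a_i)_{i\in\phi^{-1}(j)}\bigr)
   \xrightarrow{\ o_J(e_{z_j}f_j)\ }o_J(e_{z_j}b_j). \]
The canonical isomorphism exists because the $e_{z_j}$ are strict and
$e_{y_i}a_i=0$ when $\phi(i)=*$. Changing the $p_j$ inserts a canonical
isomorphism, which is absorbed in $c$, so the composite is well defined. It
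preserves identities.

Let $(\psi,[q_l,h_l])\colon(J,z,b)\to(L,w,b')$ be a second morphism. Compose
the two images, and use naturality to move the second canonical isomorphism
past the $f_j$. The result is a canonical isomorphism followed by
$o_L\bigl(e_{w_l}(h_l\circ q_l(f_j))\bigr)$, which is the image of the
composite. Thus $\Sigma_e$ is a functor. It is continuous because $S$ is
discrete, and equivariant because the $o_I$ are fixed. The remaining claims
are immediate from the formulas.
\end{proof}

Take $\aB=\aA^S$, and let $e_s$ be the inclusion of the $s$th factor, with
zeros elsewhere. We obtain
\[ \sigma\colon\cC_\aA(S_+)\longrightarrow\aA^S,\qquad
   \sigma(I,y,a)_s=\bigl(o_I|y^{-1}(s)\bigr)(a_i). \]
In the other direction there is a $G$-functor
$\iota\colon\aA^S\to\cC_\aA(S_+)$, which sends an object $a$ to $(S,\id,a)$
and a morphism $(f_s)$ to $(\id,[\one,f_s])$. We use the same letters for the
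induced maps between $(B\aA)^S$ and $E_\aA(S_+)$.

\begin{prop}\label{prop:special}
The $\sF$-$G$-space $E_\aA$ is proper and special. For each $S\in\sS$, the
maps $\iota$ and $\sigma$ are inverse $G$-homotopy equivalences between
$(B\aA)^S$ and $E_\aA(S_+)$.
\end{prop}

\begin{proof}
For $S\subset S'$, the subcategory $\cC_\aA(S_+)\subset\cC_\aA(S'_+)$ is full,
and its objects form an invariant open and closed subspace. By
Lemma~\ref{lem:cof} below, the inclusion induces a $G$-cofibration of
classifying spaces. Its pushout $E_\aA(S_+)\to E_\aA(S'_+)$ is then a
$G$-cofibration, so $E_\aA$ is proper.

The functor $\sigma\iota$ is canonically isomorphic to the identity. The
morphisms
\[ \bigl(y,\ [o_I|y^{-1}(s),\id]_{s\in S}\bigr)\colon
   (I,y,a)\longrightarrow\iota\sigma(I,y,a) \]
form a $G$-natural transformation $\id\Rightarrow\iota\sigma$. Indeed, for a
morphism $(\phi,[p_j,f_j])$ from $(I,y,a)$ to $(J,z,b)$, put
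$q=o_J|z^{-1}(s)$. Both ways around the naturality square have function
$z\phi=y$, and both have $s$th arrow $[q\circ(p_j),\,q(f_j)]$, by the
definition of $\sigma$ on morphisms. Hence
$B\cC_\aA(S_+)\simeq(B\aA)^S$ as $G$-spaces.

Taking $S=\emptyset$ shows that $B\cC_\aA(*)$ is $G$-contractible. Its
inclusion is a $G$-cofibration, so collapsing it is a $G$-homotopy
equivalence. This proves the claim about $\iota$ and $\sigma$.

Finally, apply the second part of Lemma~\ref{lem:sum} to the projections
$\aA^S\to\aA$. It shows that the composite
\[ E_\aA(S_+)\longrightarrow E_\aA(\ul1_+)^S
   \xrightarrow{\ \sigma^S\ }(B\aA)^S \]
is $\sigma$. Therefore the Segal map is a $G$-homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The multifunctor is given by Theorem~\ref{thm:multi}. By
Proposition~\ref{prop:special}, Corollary~\ref{cor:SS} applies to $E_\aA$, and
\[ \iota\colon B\aA\longrightarrow E_\aA(S^0)=(\KG\aA)(0) \]
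is a $G$-homotopy equivalence. It is natural for pseudomorphisms by axiom
(ii). The product on $E_\aA(S^0)$ is induced by the fold map
$\nabla\colon\ul2_+\to\ul1_+$, where $G$ acts trivially on $\ul2$. Since
$\sigma\nabla_*\iota(a,b)=o_{\ul2}(a,b)$, this product corresponds to the sum
on $B\aA$. The group completion statement follows.
\end{proof}

\begin{rem}
The homotopy inverse $\sigma$ is a based map. The point $\iota(0)$ is joined
to the basepoint by a natural $G$-fixed path, given by the evident morphism
from the empty family to $(\ul1,1,0)$. So $\iota$ becomes a natural based map
after attaching a whisker to $B\aA$, and it is $G$-homotopic to a based map if
$B\aA$ is nondegenerately based.
\end{rem}

\subsection{Full subcategories and cofibrations}\label{sec:cof}
The following lemma is the reason that no hypothesis on $\aA$ is needed.

\begin{lem}\label{lem:cof}
Let $\cC_0$ be the full subcategory of a $G$-category $\cC$ on an invariant
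open and closed subspace of objects. Then $B\cC_0\to B\cC$ is a
$G$-cofibration.
\end{lem}

\begin{proof}
A point of $B\cC$ is represented by a chain of morphisms together with a
barycentric coordinate for each of its vertices. Let $\mu$ be the sum of the
coordinates of the vertices outside $\cC_0$. This defines an invariant
continuous function $\mu\colon B\cC\to[0,1]$, and $\mu^{-1}(0)=B\cC_0$ by
fullness.

For $0\leq t\leq1$, put $\mu_t=\max(0,\mu-t(1-\mu))$. Let $h_t$ multiply the
coordinates of the vertices outside $\cC_0$ by $\mu_t/\mu$, and the others by
$(1-\mu_t)/(1-\mu)$, leaving zero coordinates equal to zero. Both factors are
at most $2$, so the formula is continuous also where $\mu$ is $0$ or $1$. It
commutes with faces and degeneracies, and so defines a $G$-homotopy of $B\cC$.
We have $h_0=\id$, each $h_t$ fixes $B\cC_0$, and $h_1$ retracts
$\{\mu\leq1/2\}$ onto $B\cC_0$. Thus $h$ and $\min(1,2\mu)$ exhibit
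$(B\cC,B\cC_0)$ as a $G$-NDR pair.
\end{proof}

\subsection{Comparison with the original functor}\label{sec:compare}
Nothing else in the paper depends on this subsection. The $K$-theory spectrum
of \cite[Sections 7--9]{GMMO} is $(\bB B\bT\aA)(\bS)$, where $\bT\aA$ is the
following diagram of $G$-categories on $\sF_G$. One chooses, equivariantly,
operations $\zeta_{y,s}\in\oO(y^{-1}(s))$ for all $y\colon I_+\to S_+$ and
$s\in S$, with $\zeta_{\id,s}=\one$. The objects of $\bT\aA(S_+)$ are our
triples $(I,y,a)$, with those for which $y=*$ or $a=0$ identified to a point.
The morphisms are pulled back from $\aA^S$ along
$(I,y,a)\mapsto(\zeta_{y,s}(a_i))_s$. Based functions act on objects by
composition, and on morphisms by summation and canonical isomorphisms.

Replace $o_I|y^{-1}(s)$ by $\zeta_{y,s}$ in the formula for $\sigma$ on
morphisms. This gives a $G$-functor $\cC_\aA(S_+)\to\bT\aA(S_+)$ that is the
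quotient map on objects and is constant on $\cC_\aA(*)$. It is natural in
$S_+$ by the uniqueness of canonical isomorphisms, and natural in $\aA$ by
axiom (iii). Its composite with $\iota$ is a section of the fully faithful
projection $\bT\aA(S_+)\to\aA^S$, hence is an equivalence of $G$-categories.
So $E_\aA\to B\bT\aA$ is a $G$-homotopy equivalence on each $S_+$. When the
target is levelwise nondegenerately based, as is assumed in \cite{GMMO},
Lemma~\ref{lem:inv} gives natural level equivalences
\[ \KG\aA\longleftarrow(\bB E_\aA)(\bS)\longrightarrow(\bB B\bT\aA)(\bS). \]

\section{The Barratt--Priddy--Quillen equivalence}\label{sec:BPQ}

From now on $\oO$ is topologically discrete. We construct $\alpha$ and check
that it is monoidal. We then identify its target with a spectrum of free
$E_\infty$ spaces, which we analyze by a filtration.

\subsection{The monoidal transformation $\alpha$}
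The free algebra on a $G$-space $X$ is
\[ \Op X=\coprod_{n\geq0}\oO(n)\times_{\Sigma_n}X^n. \]
Since $\Sigma_n$ acts freely on $\ob\oO(n)$, it has the following description.
An object is a triple $(T,p,x)$, taken up to reindexing, where $T$ is a finite
set, $p\in\oO(T)$, and $x\in X^T$. A morphism $(T,p,x)\to(T',p',x')$ is a
bijection $T\to T'$ over $X$; there is no condition involving $p$ and $p'$.
The operad acts by disjoint union of sets and composition of operations, and
the canonical isomorphisms are the identity bijections. Write
$\eta(x)=(\ul1,\one,x)$.

The pairing $\omega\colon(\Op X,\Op X')\to\Op(X\times X')$ of
\cite[Section 3.5]{GMMO} is
\[ \omega\bigl((T,p,x),(T',p',x')\bigr)
   =\bigl(T\times T',\ p\circ(p')_{t\in T},\ x\times x'\bigr), \]
with the cartesian product of bijections on morphisms. Its $\delta_1$ and
$\delta_2$ are the bijections that distribute products over disjoint unions.
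The axioms of Definition~\ref{def:mult} are then evident equalities between
bijections of finite sets.

The product $p\circ(p')_{t\in T}$ is associative and has unit $\one$, by the
operad axioms. In any composite of copies of $\omega$, the $\delta_r$ are
again the distributivity bijections. Hence $\omega$ is natural, associative,
and unital in $\Mult(\oO)$, with unit the object $\eta(*)$ of $\Op(*)$. By
Theorem~\ref{thm:multi}, $\KG\Op$ is lax monoidal, with product $\KG(\omega)$
and unit $\KG(\eta(*))$.

Define a map, natural in $X$ and in all based maps of $Y$, by
\[ \alpha\colon X_+\sma Y\longrightarrow E_{\Op X}(Y),\qquad
   \alpha(x\sma y)=(\ul1,y,\eta(x)). \]
Taking $Y=S^V$ gives $\alpha_X\colon\Sigma^\infty_GX_+\to\KG\Op X$.

\begin{prop}\label{prop:monoidal}
The transformation $\alpha$ is monoidal.
\end{prop}

\begin{proof}
By definition, $\alpha_*$ is the unit of $\KG\Op$. Since
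$\omega(\eta(x),\eta(x'))=\eta(x,x')$, we have
\[ \omega_*\bigl((\ul1,y,\eta(x)),(\ul1,y',\eta(x'))\bigr)
   =(\ul1,\,y\sma y',\,\eta(x,x')), \]
which is the compatibility with products.
\end{proof}

\subsection{Reduction to free $E_\infty$ spaces}
Fix $X$ and put $\aA=\Op X$. Let
\[ Q(Y)=\Bigl(\coprod_{n\geq0}B\oO(n)\times_{\Sigma_n}(X_+\sma Y)^n\Bigr)\Big/\sim \]
be the free $B\oO$-space on $X_+\sma Y$ \cite[Section 2]{MayGeo}. The relation
deletes coordinates at the basepoint and restricts the operation accordingly.
Write $\eta\colon X_+\sma Y\to Q(Y)$ for the unit.

The functors $Q$ and $X_+\sma(-)$ are built by colimits from functors
$W\times Y^n$, so each is the prolongation of its restriction to $\sF$. For
$S\in\sS$ we have
\[ Q(S_+)=B\Op(X\times S). \]
A based function $\theta\colon S_+\to S'_+$ acts through the strict functor
$\theta_*$ that applies $\theta$ to the labels and deletes the elements sent
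to $*$. If $\theta$ is injective, then $Q(\theta)$ is the inclusion of an open
and closed subspace. Thus $Q$ is proper.

\begin{prop}\label{prop:tau}
There is a level equivalence $\tau\colon\KG\Op X\to Q(\bS)$ such that
$\tau\alpha_X=\eta$.
\end{prop}

\begin{proof}
Let $e_s\colon\Op X\to\Op(X\times S)$ be induced by $x\mapsto(x,s)$. Then
$\theta_*e_s=e_{\theta(s)}$, so by Lemma~\ref{lem:sum} the functors $\Sigma_e$
define a map $\tau\colon E_\aA\to Q$ of $\sF$-$G$-spaces. Since
$o_{\ul1}=\one$, we have $\tau\alpha=\eta$ on finite sets, and hence on all
$Y$ by prolongation.

The $G$-functor $\Sigma_e\iota\colon\aA^S\to\Op(X\times S)$ sends
$(T_s,p_s,x_s)_{s\in S}$ to the disjoint union of the $T_s$, labelled in the
evident way. In the other direction, split $(T,p,x)$ into its fibers over $S$
and restrict $p$ to each fiber. Both composites change only the operad
coordinates, so the identity bijections are $G$-natural isomorphisms from them
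to the identity functors. By Proposition~\ref{prop:special}, $\tau$ is
therefore a $G$-homotopy equivalence on each $S_+$. Now apply
Lemma~\ref{lem:inv}.
\end{proof}

\subsection{The proof that $\eta$ is a stable equivalence}

\begin{prop}\label{prop:eta}
For every $G$-space $X$, the map $\eta\colon\Sigma^\infty_GX_+\to Q(\bS)$
induces an isomorphism on $\pi^H_*$ for all $H\leq G$.
\end{prop}

\begin{proof}
Filter $Q(\bS)$ by the images $Q_n$ of the terms with at most $n$ coordinates.
The space $X_+\sma S^V$ is nondegenerately based, whatever $X$ is. So, as in
\cite[Section 2]{MayGeo}, the inclusion $Q_{n-1}\to Q_n$ is levelwise a
$G$-cofibration, and its quotient $D_n$ is given by
\[ D_n(V)=(B\oO(n)\times X^n)_+\sma_{\Sigma_n}S^{V^n}. \]
The structure map $D_n(V)\sma S^W\to D_n(V\oplus W)$ is
\[ [p,x,v]\sma w\longmapsto[p,x,v,\Delta w], \]
where $\Delta\colon W\to W^n$ is the diagonal. We have $Q_0=*$, and
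$\eta\colon\Sigma^\infty_GX_+\to Q_1$ is a level equivalence because $B\oO(1)$
is $G$-contractible. By the long exact sequences of the quotients and passage
to the colimit, it suffices to show that $\pi_*^H(D_n)=0$ for $n\geq2$.

Represent an element by an $H$-map $f$ from a sphere to some $D_n(V)$. By
compactness, $f$ lands in $(P\times X^n)_+\sma_{\Sigma_n}S^{V^n}$, where $P$
is the $d$-skeleton of the $(G\times\Sigma_n)$-CW complex $B\oO(n)$ for some
$d$. Let $W=\mathbb R[G]^{d+1}$, and let $L\subset W^n$ be the orthogonal
complement of the diagonal.

An isotropy group $\Lambda$ of $P$ meets $\Sigma_n$ trivially, so it projects
injectively to $G$. It therefore permutes the standard bases of $W^n$ and of
$W$ freely, and
\[ \dim L^\Lambda=(n-1)\dim W/|\Lambda|\geq d+1. \]
Thus the unit sphere $S(L)^\Lambda$ is $(d-1)$-connected. Extending over one
orbit of cells at a time, we obtain a $(G\times\Sigma_n)$-map
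$\xi\colon P\to S(L)$. Consider the $G$-homotopy
\[ [p,x,v]\sma w\longmapsto[p,x,v,\ \Delta w+t\,\xi(p)],
   \qquad p\in P,\quad 0\leq t\leq\infty. \]
Since $|\Delta w+t\,\xi(p)|^2=n|w|^2+t^2$, it extends continuously by the
basepoint where $w$ or $t$ is infinite. It starts at the structure map and
ends at the constant map. Hence $f$ becomes null after suspension by $S^W$,
and it represents zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The transformation $\alpha$ is monoidal by Proposition~\ref{prop:monoidal}. In
the equation $\tau\alpha_X=\eta$, the maps $\tau$ and $\eta$ are stable
equivalences by Propositions~\ref{prop:tau} and~\ref{prop:eta}. Therefore so
is $\alpha_X$.
\end{proof}

\end{document}
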